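\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\let\phi=\varphi
\let\eps=\varepsilon
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\ER}{ER}

\begin{document}
\title[Partite canonical Ramsey numbers]{A short proof of a sharp bound on partite canonical Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the canonical Ramsey number of $K^{(k)}_{t,\dots,t}$ is at most
$t^{2kt^{k-1}}$ for fixed $k\geq 2$ and large~$t$. For every uniformity this is best possible
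up to the constant factor in the exponent.
\end{abstract}

\maketitle

\section{Introduction}
The canonical Ramsey theorem of Erd\H os and Rado~\cite{ER50} describes what remains of
Ramsey's theorem~\cite{R30} when any number of colours may be used. A monochromatic clique need
not exist, but there is always a clique whose colouring follows one of a few simple patterns.
For $k$-uniform cliques, the number of vertices needed to force such a pattern is a tower whose
height grows with~$k$ (see Lefmann and R\"odl~\cite{LR95} and Shelah~\cite{S96}). This note concerns
the partite version of the theorem, which goes back to Rado~\cite{R54} and for which one
exponential is enough.

We identify the edges of a complete $k$-partite $k$-uniform hypergraph on vertex classes
$V_1,\dots,V_k$ with the elements of $V_1\times\dots\times V_k$. For a $k$-tuple~$e$ and
$J\subseteq[k]$ we put $e_J=(e_j)_{j\in J}$.

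\begin{dfn}
Let $\phi\colon V_1\times\dots\times V_k\to\NN$ be a colouring and let $J\subseteq[k]$. Sets
$U_i\subseteq V_i$ of size~$t$ span a \emph{$J$-canonical copy} of $K^{(k)}_{t,\dots,t}$ if any two
edges $e,f\in U_1\times\dots\times U_k$ satisfy
\[
	\phi(e)=\phi(f)\quad\Longleftrightarrow\quad e_J=f_J\,.
\]
The \emph{Erd\H os--Rado number} $\ER(K^{(k)}_{t,\dots,t})$ is the least~$n$ for which every
colouring with $|V_1|=\dots=|V_k|=n$ admits a $J$-canonical copy for some $J\subseteq[k]$.
\end{dfn}

Az\'ocar Carvajal, Santos, and Schacht~\cite{ACSS} noted that random colourings give
\begin{equation}\label{eq:lower}
	\ER(K^{(k)}_{t,\dots,t})\geq t^{(1-o(1))t^{k-1}}\,.
\end{equation}
Their main theorem states that for sufficiently large~$t$
\begin{equation}\label{eq:old}
	\ER(K^{(2)}_{t,t})\leq t^{4t}\,,\quad
	\ER(K^{(3)}_{t,t,t})\leq t^{30t^3}\,,\quad\text{and}\quad
	\ER(K^{(k)}_{t,\dots,t})\leq t^{t^{k^2}}\ \text{ for $k\geq 4$}\,.
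\end{equation}
Graphs had been treated before by Kostochka, Mubayi, and Verstra\"ete~\cite{KMV17} and by Dob\'ak
and Mulrenin~\cite{DM}, the latter reaching $t^{(8+\eps)t}$ (see also~\cite{GMSW}). Recently
Gvozdi\'c, Hunter, Milojevi\'c, and Sudakov~\cite{GHMS} proved
$\ER(K^{(3)}_{t,t,t})\leq t^{151t^2}$. They also point out that the method of~\cite{ACSS} can be
pushed to $t^{t^{\binom k2}}$ for $k\geq4$. We obtain all these upper bounds from a single argument.

\begin{thm}\label{thm:main}
For every $k\geq 2$ and all sufficiently large~$t$,
\[
	\ER(K^{(k)}_{t,\dots,t})\leq t^{2kt^{k-1}}\,.
\]
\end{thm}

The exponent equals $4t$ for $k=2$, equals $6t^2$ for $k=3$, and is at most $t^k$ whenever
$t\geq 2k$. Thus Theorem~\ref{thm:main} contains the three bounds in~\eqref{eq:old}. Together
with~\eqref{eq:lower} it shows $\ER(K^{(k)}_{t,\dots,t})=t^{\Theta_k(t^{k-1})}$. To our knowledge this
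is new for $k\geq 4$, and it answers the question from~\cite{ACSS} whether $k^2$ in~\eqref{eq:old}
can be replaced by~$O(k)$. The best constant in the exponent remains open.

The proof in~\cite{ACSS} combines an unbalanced form of Erd\H os' extremal theorem~\cite{E64} with
two sampling lemmas for bounded colourings. It requires a hierarchy of constants, a case
distinction, and separate parameters for $k=2$ and $k=3$. Our proof uses only Jensen's
inequality and the union bound. We sample a copy of $K^{(k)}_{t,\dots,t}$, with repeated vertices
allowed, among those whose colouring depends only on the coordinates in~$J$. If an unwanted
repetition of a colour is likely, then many of these copies do not depend on some further
coordinate $j\in J$, and a minimal choice of~$J$ rules this out.

The convexity argument is the one behind the theorems of K\H ov\'ari, S\'os, and
Tur\'an~\cite{KST54} and of Erd\H os~\cite{E64}. The idea of spreading one coincidence in a
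homomorphic copy over a whole vertex class by convexity appears in the work of Janzer and
Sudakov~\cite{JS24}, which is related to that of Conlon and Lee~\cite{CL17}.
Proposition~\ref{prop:vertices} below is an instance of this idea, and
Proposition~\ref{prop:colours} adapts it to colours. Janzer~\cite{J23} had earlier found rainbow cycles by
showing that few homomorphic copies repeat a colour. Finally, the minimal set~$J$ plays the r\^ole of the
least index at which boundedness fails in~\cite{ACSS}.

\section{Preparations}
In \S\ref{sec:boxes} we define the probability spaces used in the proof, and in
\S\ref{sec:repetitions} we estimate how often a colour or a vertex is repeated. Throughout, we fix
integers $k,t\geq2$, sets $V_1,\dots,V_k$ of size~$n$, and a colouring
$\phi\colon V_1\times\dots\times V_k\to\NN$.

\subsection{Random boxes}\label{sec:boxes}
We work with labelled copies of $K^{(k)}_{t,\dots,t}$ whose vertices need not be distinct.

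\begin{dfn}
A \emph{box} is a tuple $x=(x_1,\dots,x_k)$ of maps $x_i\colon[t]\to V_i$. It assigns to every
\emph{cell} $a\in[t]^k$ the colour
\[
	\phi_x(a)=\phi\big(x_1(a_1),\dots,x_k(a_k)\big)\,.
\]
For $J\subseteq[k]$ let $B_J$ be the set of boxes~$x$ for which $\phi_x(a)$ depends only on~$a_J$.
\end{dfn}

The set $B_{[k]}$ consists of all $n^{kt}$ boxes. No $B_J$ is empty, since it contains the boxes
made of constant maps. We write $x_{-i}$ for the tuple of all maps~$x_h$ with $h\neq i$.

\begin{prop}\label{prop:iid}
Let $J\subseteq[k]$, let $i\in[k]$, and choose $x\in B_J$ uniformly at random.
\begin{enumerate}
	\item[(a)] If $i\in J$, then given $x_{-i}$ the vertices $x_i(1),\dots,x_i(t)$ are independent
	and identically distributed.
	\item[(b)] For every $r\in[t]$, given $x_{-i}$ and $x_i(r)$, the vertices $x_i(s)$ with $s\neq r$
	are independent and identically distributed.
\end{enumerate}
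\end{prop}

\begin{proof}
Fix $x_{-i}$. Every vertex $v\in V_i$ determines a colouring $\lambda_v$ of
$[t]^{[k]\setminus\{i\}}$, obtained by evaluating~$\phi$ with~$v$ in position~$i$ and $x_h(a_h)$ in
each position $h\neq i$. The colouring~$\phi_x$ consists of the $t$ layers
$\lambda_{x_i(1)},\dots,\lambda_{x_i(t)}$.

If $i\in J$, then $x\in B_J$ means that each layer depends only on the coordinates in
$J\setminus\{i\}$. Hence $x_i$ is uniform on~$N^t$, where $N$ is the set of those~$v$ for
which~$\lambda_v$ has this property. This gives~(a), and also~(b) for $i\in J$.

If $i\notin J$, then $x\in B_J$ means that the layers are equal and depend only on the coordinates
in~$J$. Given $x_i(r)=u$, the other $t-1$ vertices therefore form a uniform element of
$\{v\in V_i\colon\lambda_v=\lambda_u\}^{t-1}$.
\end{proof}

\subsection{Repeated colours and repeated vertices}\label{sec:repetitions}
Suppose that events $A_1,\dots,A_m$ are independent and equally likely given some random
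variable~$Z$. Then Jensen's inequality yields
\begin{equation}\label{eq:jensen}
	\PP(A_1\cap\dots\cap A_m)=\EE\big[\PP(A_1\mid Z)^m\big]\geq\PP(A_1)^m\,.
\end{equation}
We use this to pass from one repetition to many. The next proposition is the main step.

\begin{prop}\label{prop:colours}
Let $j\in J\subseteq[k]$ and let $a$, $b$ be cells with $a_j\neq b_j$. For a uniformly random
$x\in B_J$, the probability $p=\PP\big(\phi_x(a)=\phi_x(b)\big)$ satisfies
\[
	p^{\,t^{|J|}}\leq\frac{|B_{J\setminus\{j\}}|}{|B_J|}\,.
\]
\end{prop}

\begin{proof}
By a \emph{line} we mean a set of $t$ cells that differ only in coordinate~$j$. For a cell~$c$ and a
set~$I$ with $j\in I\subseteq J$, let $A_I(c)$ be the event that every line whose cells agree
with~$c$ outside~$I$ is monochromatic under~$\phi_x$. We show by induction on~$|I|$ that
\begin{equation}\label{eq:spread}
	\PP\big(A_I(a)\big)\geq p^{\,t^{|I|}}\,.
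\end{equation}

For $I=\{j\}$ we condition on $x_{-j}$ and set
\[
	M=\max_{\ell\in\NN}\PP\big(\phi_x(a)=\ell\mid x_{-j}\big)\,.
\]
The colours $\phi_x(a)$ and $\phi_x(b)$ are now functions of $x_j(a_j)$ and $x_j(b_j)$, respectively.
By Proposition~\ref{prop:iid}(a) they are independent, so they coincide with conditional
probability at most~$M$. Hence $p\leq\EE M$. Likewise, the $t$ colours on the line through~$a$ are
independent and identically distributed, so they all coincide with conditional probability at
least~$M^t$. Therefore
\[
	\PP\big(A_{\{j\}}(a)\big)\geq\EE[M^t]\geq(\EE M)^t\geq p^t\,.
\]

Now suppose that~\eqref{eq:spread} holds for~$I$ and let $i\in J\setminus I$. Write $a^s$ for the cell
obtained from~$a$ by setting its $i$-th coordinate to~$s$. Then
\[
	A_{I\cup\{i\}}(a)=A_I(a^1)\cap\dots\cap A_I(a^t)\,.
\]
Given $x_{-i}$, the event $A_I(a^s)$ says that $x_i(s)$ lies in a certain subset of~$V_i$, and this
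subset is the same for all~$s$. By Proposition~\ref{prop:iid}(a) these $t$ events are independent
and equally likely given~$x_{-i}$. One of them is $A_I(a)$, so~\eqref{eq:jensen} gives
$\PP\big(A_{I\cup\{i\}}(a)\big)\geq\PP\big(A_I(a)\big)^t$. This completes the induction.

Finally, $\phi_x$ does not depend on the coordinates outside~$J$. Thus $A_J(a)$ says that all lines
are monochromatic, that is, $x\in B_{J\setminus\{j\}}$. The proposition is the case $I=J$
of~\eqref{eq:spread}.
\end{proof}

\begin{prop}\label{prop:vertices}
Let $J\subseteq[k]$, let $i\in[k]$, and let $r,s\in[t]$ be distinct. For a uniformly random
$x\in B_J$,
\[
	\PP\big(x_i(r)=x_i(s)\big)\leq\frac1n\bigg(\frac{n^{kt}}{|B_J|}\bigg)^{1/(t-1)}\,.
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:iid}(b), the $t-1$ events $x_i(s')=x_i(r)$ with $s'\neq r$ are independent
and equally likely given $x_{-i}$ and~$x_i(r)$. There are $n^{kt-(t-1)}$ boxes in which $x_i$ is
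constant, so~\eqref{eq:jensen} gives
\[
	\PP\big(x_i(r)=x_i(s)\big)^{t-1}\leq\PP(\text{$x_i$ is constant})\leq\frac{n^{kt-(t-1)}}{|B_J|}\,.
	\qedhere
\]
\end{proof}

\section{Proof of the main result}
It remains to choose a set~$J$ for which Propositions~\ref{prop:colours} and~\ref{prop:vertices} both
give small probabilities.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $k\geq 2$, let $t\geq5$ be so large that $(3/2)^t\geq 2kt^{6k+2}$, and set
\[
	n=t^{2kt^{k-1}}\qquad\text{and}\qquad q=\tfrac23\,t^{2k}\,.
\]
Consider any colouring $\phi\colon V_1\times\dots\times V_k\to\NN$ with classes of size~$n$. For
$0\leq m\leq k$ put $w_m=\sum_{m<h\leq k}t^h$. Let $J\subseteq[k]$ be minimal under inclusion subject to
\begin{equation}\label{eq:J}
	|B_J|\geq q^{-w_{|J|}}\,n^{kt}\,.
\end{equation}
Such a set exists because $[k]$ satisfies~\eqref{eq:J}. Choose $x\in B_J$ uniformly at random.

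Since $w_{m-1}=t^m+w_m$, the minimality of~$J$ implies
$|B_{J\setminus\{j\}}|<q^{-t^{|J|}}|B_J|$ for every $j\in J$. Proposition~\ref{prop:colours} therefore
gives
\begin{equation}\label{eq:colours}
	\PP\big(\phi_x(a)=\phi_x(b)\big)<\frac1q
	\qquad\text{for all cells $a$, $b$ with $a_J\neq b_J$}\,.
\end{equation}
Next, for $t\geq 5$ we have
\[
	\frac{w_{|J|}}{t-1}\leq\frac{w_0}{t-1}<\frac{t^{k+1}}{(t-1)^2}\leq t^{k-1}+3t^{k-2}\,,
\]
so~\eqref{eq:J} and Proposition~\ref{prop:vertices} give
\begin{equation}\label{eq:vertices}
	\PP\big(x_i(r)=x_i(s)\big)\leq\frac{q^{t^{k-1}+3t^{k-2}}}{n}
	\qquad\text{for all $i\in[k]$ and $r\neq s$}\,.
\end{equation}
By the choice of $n$, $q$, and~$t$, the right-hand side of~\eqref{eq:vertices} is at most
\[
	\big((2/3)^t\,t^{6k}\big)^{t^{k-2}}\leq\frac1{2kt^2}\,.
\]
Hence the probability that any of the events in~\eqref{eq:colours} and~\eqref{eq:vertices} occurs is
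at most
\[
	\binom{t^k}2\cdot\frac1q+k\binom t2\cdot\frac1{2kt^2}<\frac34+\frac14=1\,.
\]
Fix a box $x\in B_J$ for which none of them occurs. Its maps $x_1,\dots,x_k$ are injective, and
$\phi_x(a)=\phi_x(b)$ holds if and only if $a_J=b_J$. The images of these maps thus span a
$J$-canonical copy of $K^{(k)}_{t,\dots,t}$.
\end{proof}

\begin{rem}
It is noted in~\cite{ACSS} that for graphs the constant~$4$ can be lowered to $3+\eps$. A
deletion step extends this to every~$k$. The derivation of~\eqref{eq:colours} and~\eqref{eq:vertices}
is valid for all~$n$, all $q\geq1$, and all $t\geq 5$. Apply it with $T=t+d$ in place of~$t$, where
$d=\lceil t/\log t\rceil$, and with
\[
	q=T^{2k}/d\qquad\text{and}\qquad n=\big\lceil kT^2q^{T^{k-1}+3T^{k-2}}\big\rceil\,.
\]
The expected number of repetitions in~\eqref{eq:colours} and~\eqref{eq:vertices} is then at most
$d/2+1/2\leq d$, so some box in~$B_J$ has at most~$d$ of them. Each one is destroyed by deleting an
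element from one of the $k$ index sets~$[T]$. At least~$t$ elements remain in every index set, and
therefore $\ER(K^{(k)}_{t,\dots,t})\leq n=t^{(2k-1+o(1))t^{k-1}}$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ACSS} M.~Az\'ocar Carvajal, G.~Santos, and M.~Schacht,
\emph{Canonical Ramsey numbers for partite hypergraphs}, arXiv:2411.16218 (2024).

\bibitem{CL17} D.~Conlon and J.~Lee,
\emph{Finite reflection groups and graph norms}, Adv. Math. \textbf{315} (2017), 130--165.

\bibitem{DM} D.~Dob\'ak and E.~Mulrenin,
\emph{Sharp exponents for bipartite Erd\H os--Rado numbers}, J. Graph Theory \textbf{112} (2026), 96--102.

\bibitem{E64} P.~Erd\H os,
\emph{On extremal problems of graphs and generalized graphs}, Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{ER50} P.~Erd\H os and R.~Rado,
\emph{A combinatorial theorem}, J. London Math. Soc. \textbf{25} (1950), 249--255.

\bibitem{GMSW} L.~Gishboliner, A.~Milojevi\'c, B.~Sudakov, and Y.~Wigderson,
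\emph{Canonical Ramsey numbers of sparse graphs}, SIAM J. Discrete Math. \textbf{39} (2025), 1491--1519.

\bibitem{GHMS} S.~Gvozdi\'c, Z.~Hunter, A.~Milojevi\'c, and B.~Sudakov,
\emph{Sharp bounds for off-diagonal and tripartite canonical Ramsey numbers}, arXiv:2610.03358 (2026).

\bibitem{J23} O.~Janzer,
\emph{Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles},
Israel J. Math. \textbf{253} (2023), 813--840.

\bibitem{JS24} O.~Janzer and B.~Sudakov,
\emph{On the Tur\'an number of the hypercube}, Forum Math. Sigma \textbf{12} (2024), e38.

\bibitem{KMV17} A.~Kostochka, D.~Mubayi, and J.~Verstra\"ete,
\emph{Tur\'an problems and shadows II: Trees}, J. Combin. Theory Ser. B \textbf{122} (2017), 457--478.

\bibitem{KST54} T.~K\H ov\'ari, V.~T.~S\'os, and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{LR95} H.~Lefmann and V.~R\"odl,
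\emph{On Erd\H os--Rado numbers}, Combinatorica \textbf{15} (1995), 85--104.

\bibitem{R54} R.~Rado,
\emph{Direct decomposition of partitions}, J. London Math. Soc. \textbf{29} (1954), 71--83.

\bibitem{R30} F.~P.~Ramsey,
\emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930), 264--286.

\bibitem{S96} S.~Shelah,
\emph{Finite canonization}, Comment. Math. Univ. Carolin. \textbf{37} (1996), 445--456.

\end{thebibliography}
\end{document}
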